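\documentclass[12pt, a4paper]{amsart}
\usepackage{hyperref, fullpage, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ex}{\leq_{\exists}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}

\title[The existential rank of henselian valuations]{The existential rank of henselian\\ valuation rings and valuation ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

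\begin{abstract}
We determine the least number of existential quantifiers needed to define, without parameters, the valuation ring or the valuation ideal of an equicharacteristic henselian valued field. Both numbers are geometric invariants of the residue field, and in every characteristic both take every value $n\geq2$. The examples answer a question of Anscombe and Fehm: unlike largeness in the sense of Pop, $\ZZ$-largeness cannot be tested on curves, nor on varieties of any bounded dimension. It is also not inherited by finite extensions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A subset $D$ of a field $K$ is diophantine if it is defined by a formula
$$
 \exists y_1\dots\exists y_n\;\psi(x,y_1,\dots,y_n),
$$
where $\psi$ is a quantifier-free formula in the language of rings, without parameters. Following Daans, Dittmann and Fehm \cite{DDF}, we call the least possible $n$ the {\em existential rank} $\rk(D)$, and we put $\rk(D)=\infty$ if $D$ is not diophantine. This paper computes the existential rank of the valuation ring $\OO_v$ and the valuation ideal $\mm_v$ of an equicharacteristic henselian valuation $v$.

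Julia Robinson's definition of $\ZZ_p$ in $\QQ_p$ has one quantifier. Explicit definitions for finite extensions of $\QQ_p$ and for $\mathbb{F}_q((t))$ were given in \cite{CDLM} and \cite{AK}. Fehm \cite{Fehm} treated finite residue fields and certain pseudo-algebraically closed ones, and Anscombe and Boissonneau \cite[\S3]{AB} study one-quantifier definitions for finite residue fields. The general qualitative question was settled by Anscombe and Fehm \cite{AF}. They show that $\OO_v$ is diophantine if and only if the residue field $F$ does not have {\em embedded residue}, and that $\mm_v$ is diophantine if and only if $F$ is not {\em $\ZZ$-large}. (For the second notion see also \cite{Ans}.) Their formulas come from a criterion of Prestel \cite{Prestel}, which gives no bound on the number of quantifiers.

Let $k$ be the prime field of $F$. By \cite[Proposition 6.10]{AF}, $F$ is $\ZZ$-large if and only if $X(F)$ is empty or Zariski dense for every smooth $k$-variety $X$. We measure the failure of this condition by
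$$
 \ell(F)=\inf\{\dim X : X\text{ a smooth $k$-variety},\ X(F)\text{ nonempty and not dense}\}.
$$
For the valuation ring we use a second invariant $e(F)$. It is the least $n$ such that $F$ is covered by finitely many sets $g(X(F))$, where $\dim X\leq n$ and $g\colon X\to\A^1$ is a smooth morphism with no $F$-rational pole, in the sense of Definition \ref{def:e}.

\begin{Theorem}\label{thm:A}
Let $(K,v)$ be an equicharacteristic henselian nontrivially valued field with residue field $F$. Then
$$
 \rk(\mm_v)=\ell(F)\qquad\text{and}\qquad\rk(\OO_v)=e(F).
$$
Whenever one of these numbers is finite, a single formula with that many quantifiers works for all such $(K,v)$ with residue field elementarily equivalent to $F$.
\end{Theorem}

In particular, the value group has no influence on either rank. One might expect the ranks to be small whenever they are finite. Indeed, largeness in the sense of Pop can be tested on curves \cite[Proposition 1.1]{Pop}, and Anscombe and Fehm leave open in \cite[Remark 6.14]{AF} whether $\ZZ$-largeness is likewise equivalent to the following condition:
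\begin{equation}\tag{$*$}
 \text{each $k$-curve that has a smooth $F$-point has infinitely many.}
\end{equation}
Our second result shows that the answer is negative, and that there is no bound at all.

\begin{Theorem}\label{thm:B}
Let $k$ be a prime field and let $n\geq2$.
\begin{enumerate}
\item There is a field $F\supseteq k$ with $\ell(F)=n$ that satisfies $(*)$.
\item There is a field $F\supseteq k$ with $e(F)=n$.
\end{enumerate}
\end{Theorem}

We also find a $\ZZ$-large field with a quadratic extension that is not $\ZZ$-large (\ref{cor:finite}), and we show that three quantifiers suffice to define $\QQ[[t]]$ in $\QQ((t))$ (\ref{cor:Q}).

All results are unconditional. As in \cite{AF}, Temkin's inseparable local uniformization takes the place of resolution of singularities. This works only because our formulas have no parameters. We therefore make no progress on the harder problems in this area that involve an imperfect field of parameters, namely the hypothesis (R4) of \cite{ADF} and the decidability of $\mathbb{F}_q((t))$.

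Section \ref{sec:prelim} collects the tools. The two ranks are computed in Section \ref{sec:rank}; the main point for the ideal is that a minimal variety witnessing $\ell(F)$ has only finitely many relevant valuations. In Section \ref{sec:construct} we build residue fields by repeatedly adjoining function fields while controlling the points on curves of genus at least two. This method is familiar from the work of Srinivasan \cite{Sri} and of Johnson and Ye \cite{JY}; here we also have to control the algebraic relations among these points. Section \ref{sec:main} assembles the proofs of the two theorems, and Section \ref{sec:appl} contains the applications.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Varieties and valued fields}

Throughout, $F$ is a field with prime field $k$ and characteristic exponent $p$. A {\em variety} is an integral separated scheme of finite type, over $k$ unless stated otherwise. Transcendence degrees and algebraic independence also refer to $k$ by default. A point in $X(F)$ {\em lies over} its image in the scheme $X$, and $X(F)$ is {\em dense} if the set of these images is dense.

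We write $Kv$ for the residue field of a valued field $(K,v)$. As in \cite{AF}, $\mathcal{H}'_e(F)$ is the class of equicharacteristic henselian nontrivially valued fields $(K,v)$ with $Kv\equiv F$. We use Hensel's lemma in the following form: on a smooth $\OO_v$-scheme, every $Kv$-point lifts to an $\OO_v$-point. In particular, if $g\colon X\to\A^1$ is smooth, then
\begin{equation}\label{eq:hensel}
 \text{every $x\in\OO_v$ with residue in $g(X(Kv))$ belongs to $g(X(K))$.}
\end{equation}

Since $k$ is perfect, Temkin's theorem takes the following form.

\begin{Proposition}[{\cite[Theorem 1.3.2]{Temkin}}]\label{prp:temkin}
Let $L/k$ be finitely generated, let $w$ be a valuation on $L$ that is trivial on $k$, and let $h\in\OO_w$. There are a finite purely inseparable extension $L'/L$ and a smooth affine variety $X$ with function field $L'$ such that $h\in\OO(X)$ and the unique extension of $w$ to $L'$ has a centre on $X$.
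\end{Proposition}

\begin{Lemma}\label{lem:specialize}
Let $X$ be a smooth variety, $(K,v)$ a valued field containing $k$, and $P\in X(K)$. There is a valuation $w$ on $k(X)$ whose residue field embeds into $Kv$ such that, for all $g\in\OO(X)$,
$$
 w(g)\geq0\iff v(g(P))\geq0\qquad\text{and}\qquad w(g)>0\iff v(g(P))>0.
$$
\end{Lemma}

\begin{proof}
The local ring of $X_K$ at $P$ is regular with residue field $K$. It is therefore dominated by a valuation ring of its quotient field that has residue field $K$. Compose the corresponding place with that of $v$, and restrict to the subfield $k(X)$.
\end{proof}

\subsection{$F$-valuations}

For a field $E$, we write $E\ex F$ if every finitely generated subring of $E$ has a homomorphism to $F$. This relation is transitive, depends only on the existential theory of $F$, and forces the characteristics to agree. If $E\ex F$, then every $k$-scheme of finite type with an $E$-point has an $F$-point. If $E'/E$ is purely inseparable, then $E'\ex E$, by applying powers of the Frobenius.

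\begin{Definition}
A valuation $w$ on a field $L\supseteq k$, possibly trivial, is an {\em $F$-valuation} if $Lw\ex F$.
\end{Definition}

Every $F$-valuation is trivial on $k$. We identify valuations on $L$ with their valuation rings. These form a closed, hence compact, subspace of $\{0,1\}^L$.

\begin{Lemma}\label{lem:compact}
The set of $F$-valuations on $L$ is closed.
\end{Lemma}

\begin{proof}
A valuation $w$ fails to be an $F$-valuation if and only if there are finitely many polynomials $f_i$ over $\ZZ$ without a common zero in $F$, and a tuple $c$ from $\OO_w$, such that $w(f_i(c))>0$ for all $i$. For fixed $f_i$ and $c$ this is an open condition on $w$.
\end{proof}

\begin{Lemma}\label{lem:realize}
Let $Z$ be a variety and $g\in\OO(Z)$. Suppose that $w(g)<0$ for some $F$-valuation $w$ on $k(Z)$. Then $g(Z(K))\not\subseteq\OO_v$ for every $(K,v)\in\mathcal{H}'_e(F)$.
\end{Lemma}

\begin{proof}
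Apply \ref{prp:temkin} to $w$ and $h=1/g$, obtaining $X$. The centre of $w$ lies in the zero set of $h$, and its residue field is contained in a purely inseparable extension of $k(Z)w$. Hence there is $\bar P\in X(Kv)$ with $h(\bar P)=0$.

Choose \'etale coordinates $u\colon X\to\A^d$ near $\bar P$. They identify the lifts of $\bar P$ to $X(\OO_v)$ with a translate of $\mm_v^d$. Since $\mm_v$ is infinite, and $u$ maps every proper closed subset into a hypersurface, these lifts are dense in $X$. So some lift $P$ lies in the open set on which $X\dashrightarrow Z$ is defined and $h\neq0$. Then $v(g(P))=-v(h(P))<0$.
\end{proof}

\subsection{Definable sets}

The next two lemmas are simple instances of the relation between quantifiers and dimension studied in \cite{DDF}.

\begin{Lemma}\label{lem:upper}
Let $g\colon X\to\A^1$ be a smooth morphism of varieties, and let $n=\dim X$. There is an existential formula with $n$ quantifiers that defines $g(X(K))$ in every field $K\supseteq k$.
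\end{Lemma}

\begin{proof}
Locally on $X$, the function $g$ is the first coordinate of an \'etale morphism to $\A^n$. \'Etale morphisms are locally standard \'etale. So $X$ is covered by finitely many open sets, each isomorphic to a locally closed subvariety of $\A^{1+n}$ with first coordinate $g$. Finally, existential quantifiers commute with finite disjunctions.
\end{proof}

\begin{Lemma}\label{lem:lower}
Let $K\supseteq k$ be a field, and let $D\subseteq K$ have infinite complement and $\rk(D)\leq n$. For every $x\in D$ there is an affine variety $Z$ of dimension at most $n$ with $x\in\OO(Z)\subseteq K$ such that the function $x$ maps $Z(K)$ into $D$.
\end{Lemma}

\begin{proof}
Let $\exists y_1\dots\exists y_n\,\psi$ define $D$, and choose $y\in K^n$ with $\psi(x,y)$. As $\psi$ is quantifier-free, it holds on a dense affine open subset $Z$ of the locus of $(x,y)$ over $k$. If $Z$ were open in $\A^{1+n}$, then $D$ would be cofinite. Hence $\dim Z\leq n$.
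\end{proof}

\section{Characterizing the existential rank}\label{sec:rank}

\subsection{The valuation ideal}

Note that $\ell(F)\geq1$, and that $\ell(F)$ depends only on the existential theory of $F$.

\begin{Proposition}\label{prp:m.lower}
If $(K,v)\in\mathcal{H}'_e(F)$, then $\rk(\mm_v)\geq\ell(F)$.
\end{Proposition}

\begin{proof}
Suppose that $n=\rk(\mm_v)<\ell(F)$. Take $0\neq x\in\mm_v$ and let $Z$ be as in \ref{lem:lower}. After shrinking $Z$, we have $x\in\OO(Z)^\times$. The restriction of $v$ to $k(Z)$ is an $F$-valuation. By \ref{prp:temkin} there is a smooth variety $X$ of dimension at most $n$ with $X(F)\neq\emptyset$ and a dominant rational map $X\dashrightarrow Z$. Let $U$ be the domain of this map.

Since $n<\ell(F)$, the set $X(F)$ is dense. So $U$ has an $F$-point, hence a $Kv$-point, and hence an $\OO_v$-point. At its image in $Z(\OO_v)$ the function $x$ takes a value in $\OO_v^\times$. But $x$ maps $Z(K)$ into $\mm_v$, a contradiction.
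\end{proof}

\begin{Lemma}\label{lem:finite}
Let $X$ be a smooth variety of dimension $n=\ell(F)$ such that $X(F)$ is nonempty and not dense.
\begin{enumerate}
\item The points $\xi\in X$ with $k(\xi)\ex F$ have codimension one and are finite in number.
\item There are only finitely many $F$-valuations on $k(X)$, and all are discrete of rank one.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $B\subsetneq X$ be the closure of $X(F)$, and let $k(\xi)\ex F$. Every neighbourhood of $\xi$ has an $F$-point, so $\xi\in B$. It suffices to show that $\xi$ has codimension one, since $B$ contains only finitely many such points.

Suppose not. Let $u_1,u_2$ be part of a regular system of parameters of $\OO_{X,\xi}$, and let $0\neq f\in\OO_{X,\xi}$ vanish on $B$. The regular parameters $u_1+u_2^j$, $j\geq2$, are pairwise non-associate primes, so one of them does not divide $f$. Near $\xi$ it cuts out a smooth variety $X_1$ of dimension $n-1$ with $\xi\in X_1\not\subseteq B$. Then $X_1(F)$ is nonempty and not dense, contrary to $n=\ell(F)$.

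(2) Let $w$ be an $F$-valuation on $k(X)$, and let $X'$ be the smooth variety given by \ref{prp:temkin}. We identify the valuations on $k(X)$ with their extensions to $k(X')$. The set $X'(F)$ is nonempty, and it is not dense because $X'$ dominates $X$. So (1) applies to $X'$.

Therefore every $F$-valuation with a centre on $X'$ dominates, and hence equals, one of finitely many discrete valuation rings $\OO_{X',\xi}$. Having a centre on the affine variety $X'$ is an open condition on $F$-valuations. Thus $w$ is discrete and has a finite neighbourhood in the space of $F$-valuations. This space is compact by \ref{lem:compact}, so it is finite.
\end{proof}

\begin{Proposition}\label{prp:m.upper}
If $\ell(F)<\infty$, there is a smooth morphism $g\colon X\to\A^1$ with $\dim X=\ell(F)$ such that $g(X(K))=\mm_v$ for all $(K,v)\in\mathcal{H}'_e(F)$.
\end{Proposition}

\begin{proof}
Take $X$ as in \ref{lem:finite}. Choose an $F$-point of $X$; it lies over a point $\eta$ of codimension one. Let $w_1,\dots,w_s$ be the $F$-valuations on $k(X)$, where $w_1$ has valuation ring $\OO_{X,\eta}$. By weak approximation there is a uniformizer $g$ of $w_1$ with $w_i(g)>0$ for all $i$. Since $k$ is perfect, $g$ is a smooth morphism near $\eta$. Replace $X$ by such a neighbourhood of $\eta$.

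Now $0\in g(X(F))$, so $\mm_v\subseteq g(X(K))$ by \eqref{eq:hensel}. Conversely, let $P\in X(K)$. The valuation attached to $P$ by \ref{lem:specialize} is one of the $w_i$, and hence $v(g(P))>0$.
\end{proof}

\subsection{The valuation ring}

\begin{Definition}\label{def:e}
An {\em $F$-bounded pair} $(X,g)$ consists of a variety $X$ and a smooth morphism $g\colon X\to\A^1$ such that $w(g)\geq0$ for every $F$-valuation $w$ on $k(X)$. Its dimension is $\dim X$. We let $e(F)$ be the least $n$ for which there are finitely many $F$-bounded pairs $(X_i,g_i)$ of dimension at most $n$ with
$$
 F=\bigcup_i g_i(X_i(F)).
$$
If there is no such $n$, we put $e(F)=\infty$.
\end{Definition}

Clearly $e(F)\geq1$, and $e(F)$ depends only on the theory of $F$.

\begin{Remark}\label{rem:bounded}
Suppose that $k(X)$ has a proper model $\bar X$ on which $g$ is regular outside a closed set $B$ with $B(F)=\emptyset$. Then $(X,g)$ is $F$-bounded, since no $F$-valuation can have its centre in $B$. On the other hand, if $k(X)=k(g)$, then $(X,g)$ is not $F$-bounded, since the pole of $g$ has residue field $k$.
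\end{Remark}

\begin{Lemma}\label{lem:algebraic}
Let $\theta\in k[s]$ be monic of degree at least two, without a root in $F$.
\begin{enumerate}
\item If $w$ is an $F$-valuation on a field $L$ and $c\in L$, then $1/\theta(c)$ and $c/\theta(c)$ lie in $\OO_w$.
\item Every $a\in F$ that is algebraic over $k$ lies in $g(X(F))$ for an $F$-bounded pair $(X,g)$ of dimension one.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $w(c)\geq0$, then $\theta(c)$ is a unit, because $\theta$ has no root in $Lw$. If $w(c)<0$, then $w(\theta(c))<w(c)$.

(2) The function $g=a+s/\theta(s)$ is \'etale on a neighbourhood $X$ of $s=0$ in $\operatorname{Spec}k(a)[s]$. Now apply (1).
\end{proof}

\begin{Proposition}\label{prp:O.upper}
If $e(F)<\infty$, there is an existential formula with $e(F)$ quantifiers that defines $\OO_v$ in every $(K,v)\in\mathcal{H}'_e(F)$.
\end{Proposition}

\begin{proof}
Let $(X_i,g_i)$ be as in \ref{def:e}. The sets $g_i(X_i(Kv))$ cover $Kv$, so the sets $g_i(X_i(K))$ cover $\OO_v$ by \eqref{eq:hensel}. They are contained in $\OO_v$ by \ref{lem:specialize}. Now use \ref{lem:upper}.
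\end{proof}

\begin{Proposition}\label{prp:O.lower}
If $(K,v)\in\mathcal{H}'_e(F)$, then $\rk(\OO_v)\geq e(F)$.
\end{Proposition}

\begin{proof}
Let $n=\rk(\OO_v)<\infty$. As $\OO_v$ is neither finite nor cofinite, $n\geq1$. We may assume that $(K,v)$ is $\aleph_0$-saturated and that $F=Kv$. By \ref{lem:lower} and \ref{lem:realize}, every $x\in\OO_v$ lies in a subfield $L_x\subseteq K$ of transcendence degree at most $n$ such that
\begin{equation}\label{eq:Lx}
 w(x)\geq0\quad\text{for every $F$-valuation $w$ on $L_x$.}
\end{equation}
By saturation, it suffices to find for each $a\in F$ an $F$-bounded pair $(X,g)$ of dimension at most $n$ with $a\in g(X(F))$.

First let $a$ be algebraic over $k$. Any $0\neq x\in\mm_v$ is transcendental, and its pole on $k(x)$ extends to a valuation on $L_x$ with residue field algebraic over $k$. By \eqref{eq:Lx} this is not an $F$-valuation. Hence $F$ does not contain $k^{\alg}$, and \ref{lem:algebraic}(2) applies.

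Now let $a$ be transcendental. Lift it to $x\in\OO_v$ and put $E_0=L_xv\subseteq F$. Every $F$-valuation on $E_0$ is nonnegative on $a$, since its composition with $v$ is an $F$-valuation on $L_x$.

The same is true for some finitely generated subfield $E\subseteq E_0$ containing $a$. To see this, consider for each such $E$ the set of valuations on $E_0$ that are negative on $a$ and restrict to an $F$-valuation on $E$. These sets are closed by \ref{lem:compact}, form a directed family, and have empty intersection. So one of them is empty, and since every valuation on $E$ extends to $E_0$, this $E$ is as required.

If $p>1$, write $a=g^q$, where $q$ is a power of $p$ and $g\in E\setminus E^p$. If $p=1$, put $g=a$ and $q=1$. Then $E/k(g)$ is separable, so $E$ has a model $X$ on which $g$ is a smooth morphism. The pair $(X,g)$ is $F$-bounded of dimension at most $n$. The embedding $E\to F$, $c\mapsto c^q$, is a point of $X(F)$ at which $g$ takes the value $a$.
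\end{proof}

\section{Constructing residue fields}\label{sec:construct}

\subsection{Curves without rational points}

The curves $C$ and $C_j$ below are smooth, projective and geometrically integral over $k$. For regular extensions $E_1,E_2$ of $k$, the {\em free compositum} $E_1*E_2$ is the quotient field of $E_1\otimes_kE_2$. It is regular over both factors. Free composita of countably many fields are defined as unions.

\begin{Lemma}\label{lem:product}
If $C$ has genus at least two, then $C(E_1*E_2)=C(E_1)\cup C(E_2)$.
\end{Lemma}

\begin{proof}
We may assume that $E_i=k(Z_i)$ with $Z_i$ smooth. Over $k^{\alg}$, embed $C$ into its Jacobian $J$. A point of $C(E_1*E_2)$ gives a rational map $Z_1\times Z_2\dashrightarrow J$. Such a map is a morphism of the form $f_1(z_1)+f_2(z_2)$, see \cite[Chapter II, \S1]{Lang}. If $f_1$ and $f_2$ were both nonconstant, then $C$ would be the closure of $f_1(Z_1)+f_2(z_2)$ for every $z_2$. It would then be stable under infinitely many translations, which is impossible. So the point is rational over some $E_ik^{\alg}$, and hence over $E_i$ by regularity.
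\end{proof}

\begin{Lemma}\label{lem:curves}
For every $m$ there are hyperelliptic curves $C_1,\dots,C_m$ of genus at least two, without $k$-points, with the following property. Over any extension of $k$, a nonconstant morphism $C_i\to C_j$ exists only if $i=j$, and it is then a power of the Frobenius followed by an automorphism.
\end{Lemma}

Here the Frobenius is the relative one, which is an endomorphism because $C_i$ is defined over the prime field. In characteristic zero it is the identity.

\begin{proof}
Consider the smooth projective models of
$$
\begin{array}{lll}
 y^2=-x^{2h+2}-1 & (k=\QQ), & \text{of genus }h,\\
 y^2=\nu\,((x^p-x)^{2h}+1) & (p>2,\ p\nmid h,\ \nu\text{ a nonsquare}), & \text{of genus }hp-1,\\
 y^2+y=1+(x^2+x)/f(x) & (p=2,\ f\text{ irreducible of degree }h\geq3), & \text{of genus }h-1.
\end{array}
$$
None of them has a $k$-point above any $x\in\PP^1(k)$. Taking $h$ large, we find $m$ such curves with distinct genera $\gamma_j\geq2$ such that $\gamma_i-1<2(\gamma_j-1)$ for all $i,j$. A nonconstant morphism is a power of the Frobenius followed by a separable morphism. By Riemann--Hurwitz, the latter has degree one.
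\end{proof}

\subsection{The valuation ideal}

Fix $n\geq2$ and curves $C_1,\dots,C_{n-1}$ as in \ref{lem:curves}. Put $Y=C_1\times\dots\times C_{n-1}$ and $E=k(Y)$. Choose separating functions $x_i\in k(C_i)$, viewed as functions on $Y$, and write $x=x_1$. Let $s$ be a further variable, let $A=s\,k[x_1,\dots,x_{n-1},s]$, and put
$$
 b_1=x_1+s,\qquad b_2=x_1+s^6 .
$$

We choose $b_3,\dots,b_{2n+1}\in x_1+A$ such that any $n$ of these $2n-1$ elements are algebraically independent. To do this inductively, we must avoid at each step finitely many algebraically closed fields $H$ of transcendence degree less than $n$. Some $c\in A$ is transcendental over $H$, and the powers of $c$ show that $A\cap H$ has infinite index in $A$. The choice is therefore possible, since no group is a finite union of cosets of subgroups of infinite index \cite{Neumann}.

Write $(P_1,\dots,P_{n-1},s,Q_1,\dots,Q_{2n+1})$ for the coordinates on $Y\times\PP^1\times C_1^{2n+1}$. Let $\eta$ be the point above the generic point of $Y$ given by $s=0$ and $Q_j=P_1$ for all $j$. Near $\eta$, the equations
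$$
 x(Q_j)=b_j,\qquad j=1,\dots,2n+1,
$$
define a scheme that is \'etale over $Y\times\A^1$. Let $X$ be a smooth integral neighbourhood of $\eta$ in this scheme, and let $\bar X$ be its closure. Then $\dim X=n$ and $X(E)\neq\emptyset$.

\begin{Lemma}\label{lem:start}
All $E$-points of $\bar X$ lie over a finite set $\Theta$ of points of codimension one.
\end{Lemma}

\begin{proof}
By \ref{lem:product} and \ref{lem:curves}, every point of $C_i(E)$ is the projection $Y\to C_i$ followed by a power of the Frobenius and an automorphism. Hence every $E$-point of $\bar X$ maps to the generic point of $Y$. As $E$ has transcendence degree $n-1$, it lies over a point of codimension one. It remains to show that $\bar X(E)$ is not dense.

The coordinates $P_1,Q_1,Q_2$ of an $E$-point are given by self-maps $\pi_0,\pi_1,\pi_2$ of $C_1$, whose degrees $q_0,q_1,q_2$ are powers of $p$. Put $\xi_i=x\circ\pi_i$ and $\zeta=\xi_1-\xi_0$. Then
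$$
 \xi_2=\xi_0+\zeta^6=\xi_1+(\zeta^6-\zeta).
$$
The degree of a sum of functions on $C_1$ is at most the sum of their degrees, and $\zeta^6$ and $\zeta^6-\zeta$ both have degree $6\deg\zeta$. It follows that
$$
 |q_2-6q_1|\leq7q_0\qquad\text{and}\qquad|q_2-6q_0|\leq7q_1 .
$$
Every element of $p^{\ZZ}$ has distance at least $1$ from $6$. Hence $q_1\leq7q_0$ and $q_0\leq7q_1$.

The image of $(\pi_0,\pi_1)$ in $C_1\times C_1$ is determined by $q_1/q_0$ and two automorphisms, so it is one of finitely many curves. But $(P_1,Q_1)\colon\bar X\to C_1\times C_1$ is dominant, because $x_1$ and $b_1$ are algebraically independent. So $\bar X(E)$ is not dense.
\end{proof}

\begin{Lemma}\label{lem:step}
Let $F'/k$ be regular, and suppose that all $F'$-points of $\bar X$ lie over $\Theta$. Let $Z$ be a smooth variety with $\dim Z<n$ and $Z(F')\neq\emptyset$. Then $k(Z)/k$ is regular, and all points of $\bar X$ over $F''=F'*k(Z)$ lie over $\Theta$.
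\end{Lemma}

\begin{proof}
The algebraic closure of $k$ in $k(Z)$ lies in $\OO(Z)$, so it embeds into $F'$ and equals $k$. This proves regularity. An $F'$-point of $Z$ gives a place $F''\to F'\cup\{\infty\}$ over $F'$. Since $\bar X$ is projective, this place specializes any $T\in\bar X(F'')$ to some $T_0\in\bar X(F')$, which lies over $\Theta$. Thus $T$ lies over $\Theta$ or over the generic point of $\bar X$.

Suppose the latter. Then any $n$ of the coordinates $Q_3,\dots,Q_{2n+1}$ of $T$ are algebraically independent. So at most $n-1$ of them lie in $C_1(k(Z))$, and by \ref{lem:product} at least $n$ of them lie in $C_1(F')$. The place does not change these. Hence $T_0$ has $n$ independent coordinates, which is impossible for a point over $\Theta$.
\end{proof}

\begin{Proposition}\label{prp:ell}
There is a countable regular extension $F/k$ with $\ell(F)=n$ that satisfies $(*)$.
\end{Proposition}

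\begin{proof}
Starting from $E$, build a countable chain of extensions as in \ref{lem:step}, and let $F$ be its union. There are only countably many varieties. So we can arrange that every smooth $Z$ of dimension less than $n$ that acquires a point at some stage is used infinitely often afterwards. Every smooth $Z$ with $0<\dim Z<n$ and $Z(F)\neq\emptyset$ then has infinitely many $F$-points over its generic point. This gives $(*)$ and $\ell(F)\geq n$.

On the other hand, $X(F)$ is nonempty, and it lies over $\Theta$ by \ref{lem:start} and \ref{lem:step}. Hence $\ell(F)\leq n$.
\end{proof}

\subsection{The valuation ring}

Fix a monic irreducible quadratic $\theta\in k[s]$. Following the idea of \cite{Fehm}, we consider
$$
 g_0=\frac1{\theta(s_1)}-\frac1{\theta(s_2)} .
$$
Let $X_0\subseteq\A^2$ be the open set on which $g_0$ is defined and smooth. By \ref{lem:algebraic}(1), the pair $(X_0,g_0)$ is $F$-bounded whenever $F/k$ is regular. If $c$ is transcendental, then $(c,c)$ is a point of $X_0$ with $g_0(c,c)=0$.

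For a nonzero element $b$ of a field $F'\supseteq k$, let $\Gamma_b$ be the fibre $g_0=b$ of $X_0$ over $F'$. It is a dense open subset of the fibre product of the separable double covers $1/\theta-b$ and $1/\theta$ of $\PP^1$. The cover $1/\theta$ has two branch points if $p\neq2$ and one if $p=2$, all in $\A^1$. So the two branch loci differ, and $\Gamma_b$ is geometrically integral. It has bidegree $(2,2)$, hence genus at most one. Thus $F'(\Gamma_b)/F'$ is regular and adds no points to any curve of genus at least two.

By iterating this construction, we obtain for every countable transcendental extension $F'/k$ a countable regular extension $F'^{+}/F'$ such that
\begin{equation}\label{eq:plus}
 g_0(X_0(F'^{+}))=F'^{+},\qquad C(F'^{+})=C(F')\ \text{ for all $C$ of genus at least two.}
\end{equation}

\begin{Lemma}\label{lem:two}
If $a$ is transcendental and $F=k(a)^+$, then $e(F)=2$.
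\end{Lemma}

\begin{proof}
By \eqref{eq:plus}, $e(F)\leq2$. Suppose that $a\in g(X(F))$ for a curve $X$. Since $k(a)$ is algebraically closed in $F$, we get $k(X)=k(g)$. So $(X,g)$ is not $F$-bounded, by \ref{rem:bounded}.
\end{proof}

Now fix $r\geq2$ and curves $C_1,\dots,C_{r+1}$ as in \ref{lem:curves}, and let $\Pi$ be their product. By Serre duality and Serre vanishing, every sufficiently high power $\LL$ of a very ample line bundle on $\Pi$ satisfies
\begin{equation}\label{eq:vanish}
 H^i(\Pi,\Omega^j_\Pi\otimes\LL^{-l})=0\qquad(0\leq i,j\leq2,\ l\geq1).
\end{equation}
By Bertini's theorem, in the form of \cite[Theorem 1.1]{PoonenB} if $k$ is finite, we can choose $\LL$ so that it also has a section $G$ over $k$ with smooth zero divisor $W$.

\begin{Lemma}\label{lem:lefschetz}
Let $M\supseteq k$ be algebraically closed, and let $V\subseteq\Pi_M$ be a smooth divisor in $|\LL|$. Then $V$ is integral. If $(P_1,\dots,P_{r+1})$ is its generic point, then:
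\begin{enumerate}
\item any $r$ of the $P_j$ are algebraically independent over $M$;
\item every $Q\in C_j(M(V))\setminus C_j(M)$ is interalgebraic with $P_j$ over $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $V$ is ample, it is connected and meets every curve in $\Pi_M$. So it is integral and maps onto each product of $r$ factors, which gives (1).

For (2) we use differential forms, in the manner of Castelnuovo and de Franchis. By \eqref{eq:vanish}, $H^i(V,(\Omega_\Pi^j\otimes\LL^{-l})|_V)=0$ for $i\leq1$, $j\leq2$ and $l\geq1$. The exact sequences
$$
 0\to\Omega^{j-1}_V\otimes\LL^{-1}\to\Omega^j_\Pi|_V\to\Omega^j_V\to0
$$
then give $H^0(V,\Omega^1_V\otimes\LL^{-1})=0$. They also show, together with \eqref{eq:vanish}, that restriction from $\Pi_M$ to $V$ is bijective on global $1$-forms and injective on global $2$-forms. Put $U_i=H^0(C_{i,M},\Omega^1)$. The spaces of global $1$-forms and $2$-forms on $\Pi_M$ are $\bigoplus_iU_i$ and $\bigoplus_{i<h}U_i\otimes U_h$.

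The algebraic closure of $M(Q)$ in $M(V)$ is the function field of a smooth projective curve $D$ of genus at least two. The map $V\to D$ is a morphism, since $D$ embeds into its Jacobian. It is separable, since $M(D)$ is algebraically closed in $M(V)$. So the global $1$-forms on $D$ pull back injectively to a subspace $U\subseteq\bigoplus_i U_i$ with $\dim U\geq2$.

For $\alpha,\beta\in U$ we have $\alpha\wedge\beta=0$, that is, $\alpha_i\otimes\beta_h=\beta_i\otimes\alpha_h$ for all $i\neq h$. If some $\alpha$ had two nonzero components, this would force every $\beta$ to be a multiple of $\alpha$. Hence $U\subseteq U_i$ for some $i$.

The quotient of two independent forms in $U$ is a nonconstant element of $M(D)\cap M(C_i)$. Therefore $M(C_i)\subseteq M(D)$. The genus of $D$ is at most that of $C_i$, so $D\to C_i$ is purely inseparable. We may thus identify $D$ with $C_{i,M}$ in such a way that this map is a power of the Frobenius. By \ref{lem:curves}, applied to $Q\colon D\to C_j$, we have $i=j$, and $Q$ differs from $P_j$ by powers of the Frobenius and an automorphism of $C_{j,M}$. These automorphisms are finite in number and hence defined over $k^{\alg}$. This proves (2).
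\end{proof}

In particular, $k(W)/k$ is regular. Put $R=k(W)^+$. Let $(E_i)_i$ list the finitely generated subfields of $R$ of transcendence degree less than $r$, and let $F_0$ be their free compositum. As $r\geq2$, each $C_j$ has an $F_0$-point.

\begin{Lemma}\label{lem:F0}
$W(F_0)=\emptyset$.
\end{Lemma}

\begin{proof}
Let $(Q_1,\dots,Q_{r+1})\in\Pi(F_0)$. By \ref{lem:product}, each $Q_j$ is rational over one factor $E_{i(j)}$. View $E_{i(j)}$ inside $R$. By \eqref{eq:plus} we have $Q_j\in C_j(k(W))$, and $Q_j$ is nonconstant because $C_j(k)=\emptyset$. By \ref{lem:lefschetz}, any $r$ or fewer coordinates $Q_j$ with the same index $i(j)$ are algebraically independent.

Each $E_i$ has transcendence degree less than $r$. So fewer than $r$ coordinates have any given index, and they are independent. Since the compositum is free, all $r+1$ coordinates are independent. Thus the point does not lie on $W$.
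\end{proof}

Choose a section $H$ of $\LL$ that is not a multiple of $G$, and put $g_1=H/G$. This function is regular outside $W$ and has a simple pole along $W$. So it is smooth on a dense open set $X_1\subseteq\Pi\setminus W$. For $b$ transcendental over $k$, let $W_b$ be the divisor $H=bG$. It is the generic member of a pencil that contains $W$, and is therefore smooth.

\begin{Lemma}\label{lem:Wb}
Let $F'\supseteq F_0$ with $W(F')=\emptyset$, and let $b\in F'$ be transcendental over $k$. Then $F''=F'(W_b)$ is regular over $F'$, we have $b\in g_1(X_1(F''))$, and $W(F'')=\emptyset$.
\end{Lemma}

\begin{proof}
Regularity follows from \ref{lem:lefschetz}. Let $P\in\Pi(F'')$ be the generic point of $W_b$. Then $k(P)$ contains $b=g_1(P)$ and has transcendence degree $r$ over $k(b)$. So $P$ lies over the generic point of $\Pi$, and in particular $P\in X_1(F'')$.

Suppose that $Q\in W(F'')$. The set $J$ of indices $j$ with $Q_j\notin C_j(F')$ is nonempty. For $j\in J$, the point $Q_j$ is interalgebraic with $P_j$ over $k$, by \ref{lem:lefschetz}(2). If $J$ contained all indices, then $Q$ would be generic in $\Pi$, which it is not. So $|J|\leq r$, and the $Q_j$ with $j\in J$ are independent over $F'$ by \ref{lem:lefschetz}(1). Hence $W_{F'}$ contains $\prod_{j\in J}C_j\times\prod_{j\notin J}\{Q_j\}$. This product has an $F'$-point, because $F'\supseteq F_0$. That contradicts $W(F')=\emptyset$.
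\end{proof}

\begin{Proposition}\label{prp:e}
There is a countable regular extension $F/k$ with $e(F)=r+1$.
\end{Proposition}

\begin{proof}
Let $(K,v)$ be an $\aleph_1$-saturated elementary extension of $(R((t)),v_t)$. We build $F$ inside $K$. Henselian fields are large in the sense of \cite{Pop}, so saturation gives the following. If $F'\subseteq K$ is countable and $Z$ is a smooth $F'$-variety with a $K$-point, then $F'(Z)$ embeds into $K$ over $F'$.

Put $a=1/t$. Each $E_i$ has a smooth model with an $R$-point. So we can embed $k(a)*F_0$ into $K$ over $k(a)$. By \ref{lem:F0} and specialization of $a$, the projective variety $W$ has no point over this field.

Suppose that a countable field $F'$ has been constructed, and let $0\neq b\in F'$.
\begin{itemize}
\item If $v(b)\geq0$, then $\Gamma_b$ has a $K$-point by \eqref{eq:plus} and \eqref{eq:hensel}. We pass to a copy of $F'(\Gamma_b)$ in $K$.
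\item If $v(b)<0$, then $b$ is transcendental over $k$. The function $1/g_1$ is smooth and zero at the generic point of $W$, which is an $R$-point. By \eqref{eq:hensel} it takes the value $1/b$ at a $K$-point. We pass to a copy of $F'(W_b)$ in $K$.
\end{itemize}
Both kinds of extension are regular. Neither creates a point on $W$: the first adds no points to any $C_j$, and the second is covered by \ref{lem:Wb}. Let $F$ be the union of a countable chain of such extensions in which every nonzero $b\in F$ is treated. Then
$$
 F=g_0(X_0(F))\cup g_1(X_1(F)).
$$
Since $W(F)=\emptyset$, the pair $(X_1,g_1)$ is $F$-bounded by \ref{rem:bounded}. Hence $e(F)\leq r+1$.

For the lower bound, let $g\colon X\to\A^1$ be smooth with $\dim X\leq r$, and suppose that $a=g(P)$ with $P\in X(F)$. The field $L=k(P)$ has transcendence degree at most $r$. As $v$ is nontrivial on $L$, the residue field $Lv$ has transcendence degree less than $r$. Since $Lv\subseteq Kv\equiv R$, every finitely generated subring of $Lv$ has a homomorphism to $R$. Its image lies in some $E_i$, and $E_i$ embeds into $F$. Thus $Lv\ex F$.

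Now \ref{lem:specialize}, applied to $(L,v)$ and $P$, gives an $F$-valuation $w$ on $k(X)$ with $w(g)<0$. So no $F$-bounded pair of dimension at most $r$ attains the value $a$, and $e(F)\geq r+1$.
\end{proof}

\section{Main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The inequality $\rk(\mm_v)\geq\ell(F)$ is \ref{prp:m.lower}. A uniform formula with $\ell(F)$ quantifiers is given by \ref{prp:m.upper} and \ref{lem:upper}. For the valuation ring, combine \ref{prp:O.lower} and \ref{prp:O.upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) is \ref{prp:ell}. Part (2) is \ref{lem:two} for $n=2$, and \ref{prp:e} for $n\geq3$.
\end{proof}

\begin{Corollary}\label{cor:hierarchy}
In every characteristic and for every $n\geq2$, there is a field $F$ such that $F[[t]]$ is definable in $F((t))$ with $n$ existential quantifiers but not with $n-1$. The same holds for $tF[[t]]$.
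\end{Corollary}

\begin{Remark}
The equicharacteristic hypothesis in Theorem \ref{thm:A} cannot be dropped. If $v$ is henselian and an odd prime $p$ has minimal positive value, then Robinson's formula $\exists y\,(y^2=1+px^2)$ shows that $\rk(\OO_v)=1$, whatever the residue field.
\end{Remark}

\section{Examples and applications}\label{sec:appl}

\subsection{$\ZZ$-large fields}

Recall that $F$ is $\ZZ$-large if and only if $\ell(F)=\infty$. By Theorem \ref{thm:B}(1), this follows neither from $(*)$ nor from the density condition in any bounded dimension. For fields of finite transcendence degree, however, there is a bound.

\begin{Corollary}
Let $F$ have finite transcendence degree $d$, and let $(K,v)\in\mathcal{H}'_e(F)$. If $\mm_v$ is diophantine, then $\rk(\mm_v)\leq d+1$.
\end{Corollary}

\begin{proof}
By \ref{lem:finite}(1), $F$ contains a field of transcendence degree $\ell(F)-1$.
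\end{proof}

Algebraic extensions of large fields are large \cite[Proposition 1.2]{Pop}. This too fails for $\ZZ$-largeness.

\begin{Corollary}\label{cor:finite}
In every characteristic there is a $\ZZ$-large field $F$ with a separable quadratic extension $F'$ that is not $\ZZ$-large. Thus the valuation ideal is diophantine in $F'((t))$ but not in $F((t))$.
\end{Corollary}

\begin{proof}
Take $C_1$, $E=k(C_1)$ and $X$ as in \ref{lem:start} with $n=2$, where $x$ is the hyperelliptic coordinate. Put $L=k((u))$, $F=L(x)$ and $F'=L*E$. The large field $L$ is existentially closed in $F$, so $\ell(F)=\ell(L)=\infty$.

Since $C_1$ is projective and has no $k$-point, $C_1(L)=\emptyset$. By \ref{lem:product}, $C_1(F')=C_1(E)$. As $s=x(Q_1)-x(P_1)$ on $X$, we get $X(F')=X(E)$. This set is nonempty and not dense by \ref{lem:start}. Hence $\ell(F')\leq2$.
\end{proof}

\subsection{Classical residue fields}

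If $F$ is finite, then $\ell(F)=1$, as witnessed by $\A^1$, and $e(F)=1$ by \ref{lem:algebraic}(2); compare \cite[\S3]{AB}. Also $\ell(\QQ)=1$, as witnessed by an elliptic curve of rank zero. The ring $\QQ[[t]]$ is diophantine in $\QQ((t))$ by \cite[Corollary 6.2]{AF}. A theorem of Poonen almost determines its rank.

\begin{Corollary}\label{cor:Q}
If $(K,v)\in\mathcal{H}'_e(\QQ)$, then $\rk(\OO_v)=e(\QQ)\in\{2,3\}$.
\end{Corollary}

\begin{proof}
By \cite[Proposition 7.2]{PoonenC} there are a proper threefold $\bar X$ over $\QQ$ and a morphism $g\colon\bar X\to\PP^1$, smooth above $\PP^1(\QQ)$, with $g(\bar X(\QQ))=\A^1(\QQ)$. Let $X$ be the smooth locus of $g$ above $\A^1$. The pair $(X,g)$ is $\QQ$-bounded by \ref{rem:bounded}, so $e(\QQ)\leq3$.

Suppose that finitely many pairs of dimension one cover $\QQ$. By Hilbert's irreducibility theorem, one of them satisfies $\QQ(X)=\QQ(g)$. This pair is not $\QQ$-bounded, so $e(\QQ)\geq2$.
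\end{proof}

By Theorem \ref{thm:A}, the remaining ambiguity is a problem about rational points in one-parameter families of curves, which we have not been able to settle.

\begin{Question}
Is $e(\QQ)=3$?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Ans} S.~Anscombe, {\em A note on existentially t-henselian fields}, arXiv:2603.27612.

\bibitem{AB} S.~Anscombe and B.~Boissonneau, {\em Elimination results for tame fields with finite residue fields}, arXiv:2604.26129.

\bibitem{ADF} S.~Anscombe, P.~Dittmann and A.~Fehm, {\em Axiomatizing the existential theory of $\mathbb{F}_q((t))$}, Algebra Number Theory 17 (2023), 2013--2032.

\bibitem{AF} S.~Anscombe and A.~Fehm, {\em Characterizing diophantine henselian valuation rings and valuation ideals}, Proc.\ Lond.\ Math.\ Soc.\ 115 (2017), 293--322; arXiv:1602.01233.

\bibitem{AK} S.~Anscombe and J.~Koenigsmann, {\em An existential $\emptyset$-definition of $\mathbb{F}_q[[t]]$ in $\mathbb{F}_q((t))$}, J.~Symb.\ Log.\ 79 (2014), 1336--1343.

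\bibitem{CDLM} R.~Cluckers, J.~Derakhshan, E.~Leenknegt and A.~Macintyre, {\em Uniformly defining valuation rings in Henselian valued fields with finite or pseudo-finite residue fields}, Ann.\ Pure Appl.\ Logic 164 (2013), 1236--1246.

\bibitem{DDF} N.~Daans, P.~Dittmann and A.~Fehm, {\em Existential rank and essential dimension of diophantine sets}, arXiv:2102.06941.

\bibitem{Fehm} A.~Fehm, {\em Existential $\emptyset$-definability of henselian valuation rings}, J.~Symb.\ Log.\ 80 (2015), 301--307.

\bibitem{JY} W.~Johnson and J.~Ye, {\em Curve-excluding fields}, arXiv:2303.06063.

\bibitem{Lang} S.~Lang, {\em Abelian Varieties}, Interscience, 1959.

\bibitem{Neumann} B.~H.~Neumann, {\em Groups covered by permutable subsets}, J.~London Math.\ Soc.\ 29 (1954), 236--248.

\bibitem{PoonenB} B.~Poonen, {\em Bertini theorems over finite fields}, Ann.\ of Math.\ 160 (2004), 1099--1127.

\bibitem{PoonenC} B.~Poonen, {\em Existence of rational points on smooth projective varieties}, J.~Eur.\ Math.\ Soc.\ 11 (2009), 529--543.

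\bibitem{Pop} F.~Pop, {\em Embedding problems over large fields}, Ann.\ of Math.\ 144 (1996), 1--34.

\bibitem{Prestel} A.~Prestel, {\em Definable henselian valuation rings}, J.~Symb.\ Log.\ 80 (2015), 1260--1267.

\bibitem{Sri} P.~Srinivasan, {\em A virtually ample field that is not ample}, arXiv:1810.05184.

\bibitem{Temkin} M.~Temkin, {\em Inseparable local uniformization}, J.~Algebra 373 (2013), 65--119.

\end{thebibliography}

\end{document}
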